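\documentclass[10pt,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\newcommand{\ve}[1]{\boldsymbol{#1}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\I}{\mathbb{I}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Nomographic Functions: An Elementary Proof of the Computation Rates in Gaussian Sensor Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldenbaum, Boche, and Sta\'nczak proved that a nomographic function of $N$ sensor readings, quantized to $b$ bits, can be reliably computed over a Gaussian multiple-access channel at any rate below $\frac12\log_2^+(\mathrm{SNR})/(b+\log_2N)$. Their proof rests on the existence of nested lattices that are good for both coding and shaping. This paper gives a short, self-contained proof of the same theorem. Each node sends an integer point of the power ball whose checksum, a random linear form modulo a real number, equals its message up to a known shift and a small error. Chebyshev's inequality shows that most messages can be sent in this way, and one offset chosen locally by each node takes care of the rest. Every codeword meets the power constraint, and a single error event covers all sensor readings. The rates for arbitrary continuous functions and for clustered networks follow as well.
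\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{} fusion center often needs only a function of the data held by its sensors. Since a wireless channel adds simultaneous transmissions, sums can be computed faster than the summands can be collected \cite{NG07}. Goldenbaum, Boche, and Sta\'nczak \cite{GBS} carried this gain over to nomographic functions, which have the form $\psi(\sum_i\varphi_i(s_i))$. Their main result, \cite[Thm.~5]{GBS}, gives an achievable computation rate for every such function with continuous $\varphi_i$ and $\psi$.

The difficult part of their proof is imported. It needs the nested lattices of Erez and Zamir \cite{EZ}, whose construction starts from lattices that are good for covering \cite{Rogers,ELZ}, and a linear labeling of the codewords over a prime field \cite[Lemma~6]{NG11}. These tools are well matched to the problem because the theorem is a worst-case statement: the readings have no distribution, so every message needs a codeword within the power budget. Elementary random coding readily gives this for \emph{most} messages. In point-to-point communication one would delete the others and renumber the rest. Here, renumbering destroys the additive structure on which the computation depends.

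We show that most messages are enough. The proof has two steps.
\begin{itemize}
\item[(i)] One random checksum on $\mathbb{Z}^d$ serves both to carry the message and to reject wrong points at the receiver. This yields a code that adds integers over the channel but lacks codewords for a small fraction of them.
\item[(ii)] A node with messages $m_1,\dots,m_k$ picks an offset $r$ such that $r,m_1+r,\dots,m_k+r$ all have codewords, and sends these $k+1$ numbers. The receiver subtracts the first decoded sum from the others. The rate drops only by the factor $k/(k+1)$.
\end{itemize}
The only tools are a comparison of volumes, the union bound, Chebyshev's inequality, and the law of large numbers.

\subsection{Related Work and Paper Organization}
The lattice results behind \cite{GBS} have been simplified several times. Ordentlich and Erez \cite{OE} give a self-contained existence proof for nested pairs in which goodness for covering is relaxed to goodness for quantization. The power is then controlled on average over a dither. Qi, Feng, and Huang \cite{QFH} use a discrete dither and discard points of large power, and Campello, Dadush, and Ling \cite{CDL} use discrete Gaussian shaping under an average power constraint. Di Pietro, Z\'emor, and Boutros \cite{PZB} analyze lattices defined by random parity checks without a dither. The last three works concern point-to-point communication.

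Closest to step (i) are the nested linear codes of Padakandla and Pradhan \cite{PP} and of Lim \emph{et al.} \cite{Lim}. There, too, an encoder searches the class of words assigned to its message for one of suitable power or type, and the error probability is averaged over the messages. Step (i) is a reduced form of this covering and packing argument. It uses the averaging method familiar from the Minkowski--Hlawka theorem \cite{Loeliger} and the pairwise independence of affine hashing \cite{CW}. Step (ii) is in the spirit of Knuth's balancing method \cite{Knuth}, guided scrambling \cite{Fair}, and Ahlswede's elimination technique \cite{Ahlswede}, in which a short prefix identifies a transformation or code chosen by the sender. The quantizer and the packing of readings into digits are those of \cite{GBS}; see also \cite{JWG} for arithmetic sums of random sources. Our contribution is to combine (i) and (ii), so that the worst-case theorem needs no shaping lattice, covering theorem, or finite field.

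Sections~\ref{sec:model} and~\ref{sec:nomo} fix the model and the function classes. Section~\ref{sec:code} carries out the two steps. Section~\ref{sec:rates} states the rates, with the remaining proofs in the Appendix, and Section~\ref{sec:concl} concludes.

\subsection{Notational Remarks}
We write $\I_K\coloneqq\{0,\dots,K-1\}$ and $\log_2^+x\coloneqq\max\{\log_2x,0\}$. Vectors are bold, $\|\cdot\|$ is the Euclidean norm, and $\Prob$ and $\Ex$ denote probability and expectation.

\section{Network Model \& Problem Statement}\label{sec:model}
Node $i\in\{1,\dots,N\}$ observes arbitrary readings $s_i[1],\dots,s_i[T]\in[0,1]$. It maps them deterministically to a vector $\ve{x}_i\in\mathbb{R}^n$ that must always satisfy
\begin{equation}\label{eq:power}
\|\ve{x}_i\|^2\le nP .
\end{equation}
The nodes form clusters $C_1,\dots,C_L$, which may overlap. The fusion center (FC) of cluster $\ell$ receives
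\begin{equation}\label{eq:mac}
\ve{y}_\ell=\sum_{i\in C_\ell}\ve{x}_i+\ve{z}_\ell ,
\end{equation}
where $\ve{z}_\ell$ has independent $\mathcal{N}(0,\sigma^2)$ entries and $P,\sigma>0$. Except in Section~\ref{sec:multi}, there is one cluster containing all nodes, and we omit $\ell$. The FC forms estimates $\hat f[t]$ of the values $f(\ve{s}[t])$, where $\ve{s}[t]=(s_1[t],\dots,s_N[t])$.

\begin{definition}\label{def:rate}
A number $R^{\mathrm{Comp}}\ge0$ is an \emph{achievable computation rate} for $f$ and $\varepsilon>0$ if the following holds whenever $0<R'<R^{\mathrm{Comp}}$ and $0<\delta<1$. For all sufficiently large $n$ and $T=\lceil nR'\rceil$, there are encoders obeying \eqref{eq:power}, a decoder, and a set of noise vectors of probability greater than $1-\delta$ on which
\[
\bigl|\hat f[t]-f(\ve{s}[t])\bigr|\le\varepsilon
\]
for all $t\le T$ and all choices of the readings.
\end{definition}

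The set of noise vectors does not depend on the readings. Definition~\ref{def:rate} therefore implies the criterion of \cite[Def.~3]{GBS}, where the supremum over the readings stands inside the probability.

\section{Nomographic Functions}\label{sec:nomo}
We consider functions on $[0,1]^N$ given in the form
\begin{equation}\label{eq:form}
f(\ve{s})=\sum_{j=1}^{J}\psi_j\Biggl(\sum_{i=1}^N\varphi_{ij}(s_i)\Biggr)
\end{equation}
with continuous $\varphi_{ij}:[0,1]\to\mathbb{R}$ and $\psi_j:\mathbb{R}\to\mathbb{R}$. The case $J=1$ is that of a \emph{nomographic function} with continuous pre- and post-processing. The arithmetic mean and the Euclidean norm are examples. A larger $J$ covers all continuous functions.

\begin{theorem}[Kolmogorov \cite{Kolmogorov}]\label{thm:kol}
For $N\ge2$ and $J=2N+1$, there are continuous functions $\varphi_{ij}$ such that every continuous $f:[0,1]^N\to\mathbb{R}$ has a representation \eqref{eq:form} with suitable continuous $\psi_1,\dots,\psi_J$.
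\end{theorem}

As in \cite{GBS}, Theorem~\ref{thm:kol} serves only to supply a representation for general $f$. The main result, Theorem~\ref{thm:main}, does not use it.

\section{Reliable Computation of Nomographic Functions Over the Gaussian MAC}\label{sec:code}

\subsection{Data Pre- and Post-Processing}
By moving constants into the $\psi_j$, we may assume $\varphi_{ij}\ge0$. Let $v$ be an integer such that $\varphi_{ij}<2^{v+1}$ for all $i,j$. For a word length $b\ge1$, put $\Delta\coloneqq2^{v+1-b}$ and
\begin{equation}\label{eq:quant}
w_{ij}\coloneqq\bigl\lfloor\varphi_{ij}(s_i)/\Delta\bigr\rfloor\in\I_{2^b}.
\end{equation}
This truncates the binary expansion of $\varphi_{ij}(s_i)$ to $b$ digits, as in \cite{GBS}. An FC that knows the integer sums $g_j\coloneqq\sum_iw_{ij}$ can evaluate
\begin{equation}\label{eq:ftilde}
\tilde f(\ve{s})\coloneqq\sum_{j=1}^J\psi_j(\Delta g_j).
\end{equation}

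\begin{lemma}\label{lem:approx}
For each $\varepsilon>0$ there is a least $b_0=b_0(f,\varepsilon)\ge1$ such that $\sup_{\ve{s}}|f(\ve{s})-\tilde f(\ve{s})|<\varepsilon$ for all $b\ge b_0$.
\end{lemma}
\begin{IEEEproof}
The arguments of $\psi_j$ in \eqref{eq:form} and \eqref{eq:ftilde} lie in $[0,N2^{v+1}]$ and differ by less than $N\Delta$. Each $\psi_j$ is uniformly continuous on this interval, and $\Delta\to0$ as $b\to\infty$.
\end{IEEEproof}

It remains to add integers over the channel.

\subsection{Checksum Coding}
\begin{lemma}\label{lem:most}
Let $0<R<\frac12\log_2(P/\sigma^2)$ and $\beta>0$. For all sufficiently large $d$ and every positive integer $U\le2^{dR}$, there exist
\begin{itemize}
\item a set $\mathcal{M}\subseteq\I_U$ with $|\I_U\setminus\mathcal{M}|\le\beta U$,
\item codewords $\ve{x}(m)\in\mathbb{R}^d$, $m\in\mathcal{M}$, with $\|\ve{x}(m)\|^2\le dP$,
\item a set $\mathcal{G}\subseteq\mathbb{R}^d$ with $\Prob(\ve{z}\notin\mathcal{G})\le\beta$, where $\ve{z}$ consists of $d$ noise samples,
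\end{itemize}
and a decoder $\mathcal{D}:\mathbb{R}^d\to\mathbb{Z}$ such that
\begin{equation}\label{eq:add}
\mathcal{D}\Biggl(\sum_{i=1}^N\ve{x}(m_i)+\ve{z}\Biggr)=\sum_{i=1}^Nm_i
\end{equation}
for all $m_1,\dots,m_N\in\mathcal{M}$ and all $\ve{z}\in\mathcal{G}$.
\end{lemma}

The following four parts construct the code and prove the lemma.

\subsubsection{Basic Facts and Definitions}
The statement is unchanged if signals and noise are multiplied by a common factor. Since $\sqrt P>2^R\sigma$, a large factor lets us assume that there is a number $\lambda$ with
\begin{equation}\label{eq:lambda}
2^R(\sigma+2)<\lambda<\sqrt P-1 .
\end{equation}
Let $V\ge1$ be the volume of a ball of radius $\sqrt d$ in $\mathbb{R}^d$, and put
\[
S\coloneqq\{\ve{x}\in\mathbb{Z}^d:\|\ve{x}\|^2\le dP\},\qquad\rho\coloneqq(\sigma+1)\sqrt d .
\]
The unit cubes centered at the integer points tile $\mathbb{R}^d$ and have diameter $\sqrt d$. Those centered in $S$ cover the ball of radius $(\sqrt P-1)\sqrt d$ about the origin. Those centered in a ball $B$ of radius $\rho$ lie in the concentric ball of radius $(\sigma+2)\sqrt d$. Hence
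\begin{equation}\label{eq:count}
|S|\ge V(\sqrt P-1)^d,\qquad|B\cap\mathbb{Z}^d|\le V(\sigma+2)^d .
\end{equation}

Take the real modulus $M\coloneqq V\lambda^d$. By \eqref{eq:lambda}, $M\ge2NU$ for large $d$. Draw $a_1,\dots,a_d,c$ independently and uniformly from $[0,M)$, and define the \emph{checksum}
\[
h(\ve{x})\coloneqq a_1x_1+\dots+a_dx_d \pmod M,\qquad\ve{x}\in\mathbb{Z}^d .
\]
Checksums, and the intervals they are compared with, are read on the circle $\mathbb{R}/M\mathbb{Z}$. The map $h$ is additive. For $\ve{x}\ne\ve{0}$, the value $h(\ve{x})$ is uniform on the circle, because a term $a_\nu x_\nu$ with $x_\nu\neq0$ is uniform and independent of the other terms.

\subsubsection{Channel Encoding}
Let $\mathcal{M}$ consist of those $m\in\I_U$ for which some $\ve{x}\in S$ satisfies
\begin{equation}\label{eq:enc}
h(\ve{x})+c\in[m,m+1/N),
\end{equation}
and let $\ve{x}(m)$ be one such point.

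The variables $h(\ve{x})+c$, $\ve{x}\in S$, are uniform and pairwise independent. Indeed, $h(\ve{x})+c$ is uniform and independent of $(a_1,\dots,a_d)$, while the difference $h(\ve{x}'-\ve{x})$ depends only on $(a_1,\dots,a_d)$ and is uniform for $\ve{x}'\ne\ve{x}$. The number of solutions of \eqref{eq:enc} therefore has mean $\mu=|S|/(NM)$ and variance at most $\mu$. By Chebyshev's inequality and \eqref{eq:count}, every $m\in\I_U$ satisfies
\begin{equation}\label{eq:miss}
\Prob(m\notin\mathcal{M})\le\frac1\mu\le N\left(\frac{\lambda}{\sqrt P-1}\right)^{d}.
\end{equation}

\subsubsection{Channel Decoding}
Given $\ve{y}$, call $\ve{u}\in\mathbb{Z}^d$ a \emph{candidate} if
\[
\|\ve{y}-\ve{u}\|\le\rho\quad\text{and}\quad h(\ve{u})+Nc\in[0,NU).
\]
If there is exactly one candidate, let $\mathcal{D}(\ve{y})$ be the integer part of $h(\ve{u})+Nc$, taken in $[0,NU)$. Otherwise let $\mathcal{D}(\ve{y})=0$.

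Let $\mathcal{G}$ be the set of $\ve{z}$ with $\|\ve{z}\|\le\rho$ for which no nonzero $\ve{e}\in\mathbb{Z}^d$ satisfies
\begin{equation}\label{eq:bad}
\|\ve{z}-\ve{e}\|\le\rho\quad\text{and}\quad h(\ve{e})\in(-NU,NU).
\end{equation}
Suppose that $\ve{y}=\ve{u}+\ve{z}$ with $\ve{u}=\sum_i\ve{x}(m_i)$ and $\ve{z}\in\mathcal{G}$. Adding the $N$ relations \eqref{eq:enc} gives
\[
h(\ve{u})+Nc\in\Bigl[\sum\nolimits_im_i,\ \sum\nolimits_im_i+1\Bigr)\subseteq[0,NU),
\]
so $\ve{u}$ is a candidate. A second candidate $\ve{u}'$ would give a nonzero solution $\ve{e}=\ve{u}'-\ve{u}$ of \eqref{eq:bad}. Thus $\ve{u}$ is the only one, and \eqref{eq:add} holds.

\subsubsection{Decoding Error Probability}
Fix $\ve{z}$ with $\|\ve{z}\|\le\rho$. By \eqref{eq:count} and the union bound, the probability over $h$ that $\ve{z}\notin\mathcal{G}$ is at most $V(\sigma+2)^d\cdot2NU/M$. Averaging this over the noise and adding \eqref{eq:miss}, we obtain
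\begin{multline}\label{eq:total}
\Ex_{h,c}\left[\frac{|\I_U\setminus\mathcal{M}|}{U}+\Prob_{\ve{z}}(\ve{z}\notin\mathcal{G})\right]
\le N\left(\frac{\lambda}{\sqrt P-1}\right)^{d}\\
+2N\left(\frac{2^R(\sigma+2)}{\lambda}\right)^{d}+\Prob(\|\ve{z}\|>\rho).
\end{multline}
The first two terms on the right tend to zero by \eqref{eq:lambda}, and the third by the law of large numbers. For large $d$, some choice of $(h,c)$ therefore makes the bracket at most $\beta$. Fixing this choice proves Lemma~\ref{lem:most}.\hfill$\blacksquare$

\subsection{Offset Coding}
The next lemma moves any list of messages into the set $\mathcal{M}$ by a single translation.

\begin{lemma}\label{lem:offset}
Let $\mathcal{M}\subseteq\I_{2K}$ omit fewer than $K/(k+1)$ elements of $\I_{2K}$. For all $m_0,\dots,m_k\in\I_K$ there is an $r\in\I_K$ such that $m_0+r,\dots,m_k+r\in\mathcal{M}$.
\end{lemma}
\begin{IEEEproof}
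Each of the $k+1$ conditions rules out fewer than $K/(k+1)$ of the $K$ values of $r$.
\end{IEEEproof}

We use this with $m_0=0$, so that the first block carries the offset itself. The nodes choose their offsets without coordination. The FC needs only the sum of the offsets, which the channel computes like any other sum.

\section{Achievable Computation Rates}\label{sec:rates}
Lemmas~\ref{lem:most} and~\ref{lem:offset} give a code that adds arbitrary lists of $b$-bit integers.

\begin{lemma}\label{lem:sum}
Let $b\ge1$, $q\coloneqq N(2^b-1)+1$, and $0<\delta<1$. Let $T=T(n)$ be integers with $T/n\to R'>0$, where
\[
R'\log_2q<\tfrac12\log_2(P/\sigma^2).
\]
For all sufficiently large $n$, there are an encoder $\I_{2^b}^T\to\mathbb{R}^n$ that obeys \eqref{eq:power} and is used by all nodes, a decoder, and a set of noise vectors of probability greater than $1-\delta$. On this set, the decoder returns the sums $\sum_iw_i[t]$, $t=1,\dots,T$, for all inputs $w_i[t]\in\I_{2^b}$.
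\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:sum}.
\end{IEEEproof}

\subsection{The Single Cluster Case}
The next two results are Theorems~5 and~6 of \cite{GBS}. As there, the estimate of $f$ is \eqref{eq:ftilde} evaluated at the decoded sums.

\subsubsection{Nomographic Functions}
\begin{theorem}\label{thm:main}
Let $f$ be nomographic with continuous pre- and post-processing functions, and let $\varepsilon>0$. Then
\[
R^{\mathrm{Comp}}(f,\varepsilon)=\frac{\frac12\log_2^+(P/\sigma^2)}{b_0(f,\varepsilon)+\log_2N}
\]
is an achievable computation rate.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:thm}.
\end{IEEEproof}

\subsubsection{Kolmogorov's Superpositions}
\begin{theorem}\label{thm:cont}
Let $f:[0,1]^N\to\mathbb{R}$ be continuous and represented as in Theorem~\ref{thm:kol}, and let $\varepsilon>0$. Then
\[
R^{\mathrm{Comp}}(f,\varepsilon)=\frac{\frac1{4N+2}\log_2^+(P/\sigma^2)}{b_0(f,\varepsilon)+\log_2N}
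\]
is an achievable computation rate.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:thm}.
\end{IEEEproof}

\begin{remark}
In both theorems, $b_0$ may be replaced by any word length for which $\sup|f-\tilde f|\le\varepsilon$. The proof also allows the slightly smaller denominator $\log_2(N(2^{b_0}-1)+1)$.
\end{remark}

\subsection{The Multiple Cluster Case}\label{sec:multi}
Now FC $\ell$ wants a continuous function $f_\ell$ of the readings in $C_\ell$. Regard $f_\ell$ as a function on $[0,1]^N$, apply Theorem~\ref{thm:kol}, and set the readings outside $C_\ell$ to zero. This gives \eqref{eq:form} with $J=2N+1$ and the inner sums restricted to $i\in C_\ell$, after constants are absorbed into the outer functions. The $\varphi_{ij}$ do not depend on $\ell$, so one quantizer serves all clusters. Let $b_0$ be the largest of the $L$ word lengths given by Lemma~\ref{lem:approx}.

\begin{corollary}\label{cor:multi}
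All FCs can simultaneously achieve the computation rate
\[
\frac{\frac1{4N+2}\log_2^+(P/\sigma^2)}{b_0+\log_2\bigl(\max_\ell|C_\ell|\bigr)} .
\]
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:multi}.
\end{IEEEproof}

\subsection{Discussion of the Results}
The term $\frac12\log_2(P/\sigma^2)$ appears in \eqref{eq:count} as the exponent of the volume ratio of the signal ball and the noise ball. The constant $V$ cancels and never has to be evaluated. The power constraint holds for each codeword because codewords are drawn from the signal ball. For a nested lattice code, the same guarantee requires a bound on the covering radius of the shaping lattice, since its second moment controls only an average. Lemma~\ref{lem:offset} takes the place of that bound.

The exponential decay of the error probability obtained in the proof in \cite{GBS} is also retained. By the Chernoff bound, the last term in \eqref{eq:total} decays exponentially in $d$, as do the other two. We may thus take $\beta=2^{-\gamma d}$ for some $\gamma>0$, and $d$ grows linearly with $n$ in Appendix~\ref{app:sum}.

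The code is not a nested lattice code, and we make no claim about the existence of good lattices. Nor do we obtain the higher rates that dithering and receiver scaling give under an average error criterion \cite{NG11}. Encoding and decoding are by exhaustive search.

\section{Conclusion}\label{sec:concl}
We have derived the computation rates of Goldenbaum, Boche, and Sta\'nczak from a first-moment estimate, a second-moment estimate, and a counting argument. The simplification comes from allowing the inner code to fail on a few messages and letting each node avoid them with an offset that cancels at the receiver.

\appendices
\section{Proof of Lemma~\ref{lem:sum}}\label{app:sum}
Fix an integer $k\ge1$ and a number $R$ with
\[
\tfrac{k+1}{k}R'\log_2q<R<\tfrac12\log_2(P/\sigma^2),
\]
and put
\[
d\coloneqq\lfloor n/(k+1)\rfloor,\qquad\tau\coloneqq\lceil T/k\rceil,\qquad K\coloneqq q^\tau .
\]
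Then $d^{-1}\log_2(2K)\to\frac{k+1}{k}R'\log_2q<R$. For large $n$, Lemma~\ref{lem:most} therefore applies with $U=2K$ and $\beta=\delta/(2k+2)$. The resulting set $\mathcal{M}$ omits at most $2\beta K<K/(k+1)$ elements of $\I_{2K}$.

Node $i$ pads its list with zeros to length $k\tau$. It sets $m_{i0}\coloneqq0$ and
\[
m_{i\kappa}\coloneqq\sum_{t=1}^{\tau}w_i[(\kappa-1)\tau+t]\,q^{t-1}\in\I_K,\quad\kappa=1,\dots,k .
\]
It takes an offset $r_i$ from Lemma~\ref{lem:offset} and sends
\[
\ve{x}(m_{i0}+r_i),\ \ve{x}(m_{i1}+r_i),\ \dots,\ \ve{x}(m_{ik}+r_i),
\]
followed by zeros up to length $n$. The energy is at most $(k+1)dP\le nP$.

Let $\ve{y}^{(0)},\dots,\ve{y}^{(k)}$ be the received blocks. With probability at least $1-(k+1)\beta>1-\delta$, all $k+1$ noise blocks lie in $\mathcal{G}$. This event does not depend on the inputs. On it, \eqref{eq:add} gives, for $\kappa=1,\dots,k$,
\begin{align*}
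\mathcal{D}(\ve{y}^{(\kappa)})-\mathcal{D}(\ve{y}^{(0)})
&=\sum_{i=1}^N(m_{i\kappa}+r_i)-\sum_{i=1}^Nr_i\\
&=\sum_{t=1}^{\tau}\Biggl(\sum_{i=1}^Nw_i[(\kappa-1)\tau+t]\Biggr)q^{t-1}.
\end{align*}
Each inner sum lies between $0$ and $N(2^b-1)=q-1$. The required sums are thus the base-$q$ digits of these differences, and the decoder outputs those digits.\hfill$\blacksquare$

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:cont}}\label{app:thm}
Let $J=1$ for Theorem~\ref{thm:main} and $J=2N+1$ for Theorem~\ref{thm:cont}. If $P\le\sigma^2$, the claimed rate is zero and there is nothing to prove. Otherwise, take $b=b_0(f,\varepsilon)$, $0<R'<R^{\mathrm{Comp}}(f,\varepsilon)$, and $T=\lceil nR'\rceil$. Since $q\le N2^b$,
\[
JR'\log_2q\le JR'(b+\log_2N)<\tfrac12\log_2(P/\sigma^2).
\]
Lemma~\ref{lem:sum} thus applies to the $JT$ integers $w_{ij}[t]$ that node $i$ obtains from \eqref{eq:quant}. On a set of noise vectors of probability greater than $1-\delta$, the FC recovers every $g_j[t]=\sum_iw_{ij}[t]$, whatever the readings are. It then outputs $\hat f[t]=\tilde f(\ve{s}[t])$, which is within $\varepsilon$ of $f(\ve{s}[t])$ by Lemma~\ref{lem:approx}.\hfill$\blacksquare$

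\section{Proof of Corollary~\ref{cor:multi}}\label{app:multi}
Suppose that only $N'\le N$ nodes transmit in Lemma~\ref{lem:most} and that the decoder adds $N'c$ instead of $Nc$. The sum of the relations \eqref{eq:enc} still lies in $[\sum_im_i,\sum_im_i+1)$, so \eqref{eq:add} holds with the same codewords and the same $\mathcal{G}$. Hence the encoder of Lemma~\ref{lem:sum} also serves any smaller group of nodes whose size the FC knows. Let all nodes use this encoder, with $\max_\ell|C_\ell|$ in place of $N$ and $\delta/L$ in place of $\delta$. Apply the argument of Appendix~\ref{app:thm} with $J=2N+1$ at each FC, and take a union bound over the $L$ FCs.\hfill$\blacksquare$

\end{document}
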